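\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dLL}{\mathbb{LL}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ur}{\underline{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sts}[1]{\langle #1\rangle}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
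\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Double-leaf triangularity and the $H_3$ relation by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Sandvik on Abe--Bott--Samelson bimodules.
The first is the triangularity of the localization coordinates of double leaves, which we read off from an orthogonal basis.
The second is the Zamolodchikov $3$-color relation in type $H_3$, previously verified by computer.
We prove it by hand for every balanced realization.
Each half of the Zamolodchikov cycle lies in a two-dimensional space, where we identify it as the projector through the longest element plus twice a single thick diagram.
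\end{abstract}

\maketitle

\section{Introduction}

The Hecke category of a Coxeter system $(W,S)$ can be described by bimodules, following Soergel and Abe \cite{So07,Abe19}, or by planar diagrams, following Elias and Williamson \cite{EW}.
In either description one calculates by localizing. Once the roots are inverted, a morphism $\varphi$ becomes a matrix $\Lambda(\varphi)$ indexed by subexpressions \cite{EWloc}.
The size of these matrices long kept one defining relation of the diagrammatic category out of reach, the $3$-color relation in type $H_3$.
Nechitailo \cite{Nec} and Sandvik \cite{San} recently found it by computer.

The paper \cite{San} has two principal results, and we give simpler proofs of both.
Its main theorem concerns the double leaves $\dLL_1,\dots,\dLL_N$ between two Bott--Samelson bimodules, listed by decreasing length and height (see \S\ref{ss:leaves}).
Each $\dLL_i$ is indexed by a pair of subexpressions. Let $\lambda_i(\varphi)$ be the entry of $\Lambda(\varphi)$ indexed by the same pair.

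\begin{theorem}[Theorem \ref{thm:triangular}; {\cite[Theorem 1.2]{San}}]\label{thm:intro1}
For any Coxeter system and any balanced realization, the matrix $(\lambda_i(\dLL_j))_{i,j}$ is lower triangular. Its diagonal entries are explicit products of roots and their inverses.
\end{theorem}

The second result is the $H_3$ relation itself. Let $S=\{s,t,u\}$ with $m_{st}=5$, $m_{tu}=3$ and $m_{su}=2$.
Figure \ref{fig:ZX} shows two diagrams $Z$ and $X$ with cyclic boundary $(sts\,utu)^5$.
Let $\ux=stsutsutustsutu$ and let $\uy$ be its reverse.
Up to commuting $s$ past $u$, the boundary of a morphism $B_{\ux}\to B_{\uy}$ equals $(sts\,utu)^5$ in two ways.
This gives morphisms $Z_\pm$ and $X_\pm$, described precisely in \S\ref{ss:diagrams}. The morphisms $Z_+$ and $Z_-$ are the two halves of the Zamolodchikov cycle.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.72,thick]
\begin{scope}
\draw[dashed,thin] (0,0) circle (3.1);
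\foreach \a in {18,90,162,234,306}{
 \draw[red] (0,0)--(\a:2)--(\a+72:2) (\a-12:3.1)--(\a:2)--(\a+12:3.1);
 \draw[blue] (0,0)--(\a+36:1.05) (\a:2)--(\a+36:1.05)--(\a+72:2)
   (\a:2)--(\a+36:2.4)--(\a+72:2) (\a:2)--(\a:3.1) (\a+36:2.4)--(\a+36:3.1);
 \draw[green!60!black] (\a-36:1.05)--(\a+36:1.05)--(\a+36:2.4)
   (\a+24:3.1)--(\a+36:2.4)--(\a+48:3.1);}
\node[fill=white,inner sep=.5pt] at (0,0) {\tiny$O$};
\node[fill=white,inner sep=.5pt] at (162:2) {\tiny$A_1$};
\node[fill=white,inner sep=.5pt] at (234:2) {\tiny$A_2$};
\node[fill=white,inner sep=.5pt] at (198:1.05) {\tiny$C_1$};
\node[fill=white,inner sep=.5pt] at (198:2.4) {\tiny$F_1$};
\node at (0,-3.6) {$Z$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[dashed,thin] (0,0) circle (3.1);
\foreach \a in {18,90,162,234,306}{
 \draw[red] (\a-12:3.1)--(0,0)--(\a+12:3.1);
 \draw[blue] (0,0)--(\a:3.1) (0,0)--(\a+36:3.1);
 \draw[green!60!black] (\a+24:3.1)--(\a+36:2.4)--(\a+48:3.1);
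 \fill[teal] (\a+36:2.4) circle (.13);}
\fill[violet] (0,0) circle (.3);
\node at (0,-3.6) {$X$};
\end{scope}
\end{tikzpicture}
\caption{The colors $s,t,u$ are red, blue and green. The purple and teal vertices are the stars (\S\ref{ss:stars}) of types $I=\{s,t\}$ and $J=\{t,u\}$.}\label{fig:ZX}
\end{figure}

\begin{theorem}[{\cite[Theorem 1.3]{San}}]\label{thm:intro2}
For any balanced realization of $H_3$, we have
\[Z_+-Z_-=2(X_+-X_-).\]
\end{theorem}

We prove a stronger statement, which treats the two halves separately.

\begin{theorem}[Theorem \ref{thm:general}]\label{thm:intro3}
For any balanced realization of $H_3$ and either sign,
\[\Lambda(Z_\pm-2X_\pm)_{\bh,\bg}=\pi_S/\zeta(\bh)\]
whenever the subexpressions $\bg$ and $\bh$ have the same endpoint. Here $\pi_S$ is the product of the positive roots and $\zeta$ is defined in \S\ref{ss:functions}.
\end{theorem}

All other entries vanish, so Theorem \ref{thm:intro2} follows.
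Over $\R$, the right-hand side is the matrix of the projector $P:B_{\ux}\to R\otimes_{R^W}R\to B_{\uy}$. Thus $Z_\pm=P+2X_\pm$.
The proof of this identity has three steps.
\begin{enumerate}
\item The diagrams $Z$, $X$ and $P$ define functions of degree $10$ on closed walks in the icosahedron.
\item The space of such functions has dimension at most two.
\item Two evaluations determine $Z$ in this space. The coefficient $2$ counts the two directions in which a pentagon can be turned by one step.
\end{enumerate}
The last step also answers the question in \cite[\S5.1]{San} of why the relation is divisible by $2$.

\begin{remark}
The proof of Theorem \ref{thm:intro2} in \cite{San} solves for $189{,}027$ double-leaf coefficients by machine and then regroups the $125$ nonzero ones.
The relation in \cite{Nec}, for a different pair of expressions, has $43{,}424$ terms and is also checked by machine.
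Our proof uses no double leaves. We do take the shape of $X$ from \cite{San}.

For Theorem \ref{thm:intro1} the gain is smaller. Cutting a light leaf after each step is the idea behind path dominance triangularity \cite[Proposition 6.6]{EW}, which both \cite{San} and \cite{Nec} quote.
We keep that idea but do not quote the proposition. We also dispense with the Bruhat order, with the matrices of the braid morphisms, and with the check of duality on each generator.
\end{remark}

\subsection{Sources of the ideas}
Viewing a Bott--Samelson bimodule as a ring of functions on galleries, with a triangular basis, is standard in equivariant cohomology; see H\"arterich \cite{Har}.
The state sum of \S\ref{ss:state} repackages the formulas of \cite{EWloc} in the manner of the foam evaluation of Robert and Wagner \cite{RW}.
Lemma \ref{lem:dim} is an elementary substitute for a case of the Soergel--Williamson Hom formula \cite{So07,Wil}.
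Elias \cite{EliThick} showed in type $A$ that a well-chosen rex move equals the projector through the longest element. Theorem \ref{thm:intro3} is the analogue in type $H_3$, where a correction term appears.

\subsection{Statement on AI usage}
This paper was written by an AI language model. No computer algebra was used.

\section{Bimodules and Galleries}

\subsection{Realizations}
Let $\fh$ be a balanced realization of $(W,S)$ over a noetherian domain $\Bbbk$, with the conventions of \cite[\S2.2]{San}.
Thus Demazure surjectivity holds. Whenever $m=m_{rr'}$ is finite, the two-colored quantum numbers satisfy $[m-1]=1$, and the quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m}{k}$ vanish for $0<k<m$.
Let $R=\Sym(\fh^*)$, and let $Q$ be obtained from $R$ by inverting the roots.
We suppress grading shifts, and degree always means polynomial degree. We write $e$ for the identity of $W$ and $\sgn(w)=(-1)^{\ell(w)}$.

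For a reduced expression $(s_1,\dots,s_k)$ of $w$, put $\pi_w=\prod_i s_1\cdots s_{i-1}(\alpha_{s_i})$ and $\partial_w=\partial_{s_1}\cdots\partial_{s_k}$.
As $\fh$ is balanced, these depend only on $w$.
If $K\subseteq S$ generates a finite group $W_K$ with longest element $w_K$, we abbreviate $\pi_K=\pi_{w_K}$, $\partial_K=\partial_{w_K}$ and $R^K=R^{W_K}$. Then
\begin{equation}\label{eq:demazure}
w(\pi_K)=\sgn(w)\pi_K\quad(w\in W_K),\qquad \partial_K(f)=\sum_{w\in W_K}w(f/\pi_K).
\end{equation}
We use these standard formulas for $|K|\le2$ (see \cite[\S1.3]{Abe21}), and for the geometric realization over $\R$.

Call $K$ \emph{admissible} if $W_K$ is finite and acts faithfully, and $R^K\subset R$ is a Frobenius extension with trace $\partial_K$.
This is the setting in which thick strands of color $K$ are defined. Singletons are admissible.
In the geometric realization of a finite Coxeter group over $\R$, every subset is admissible, and $R^{K'}$ is free over $R^K$ for $K'\subseteq K$ \cite[Chapter 24]{EMTW}.

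\subsection{Bimodules as functions}\label{ss:functions}
For a word $\uw=(K_1,\dots,K_k)$ in admissible subsets, let
\[B_{\uw}=R\otimes_{R^{K_1}}R\otimes_{R^{K_2}}\cdots\otimes_{R^{K_k}}R.\]
A \emph{gallery} of type $\uw$ is a sequence $\bg=(g_0,\dots,g_k)$ in $W$ with $g_i\in g_{i-1}W_{K_i}$. We set
\[\zeta(\bg)=\prod_{i=1}^k g_{i-1}(\pi_{K_i}).\]
When the letters are simple reflections, we identify a subexpression with its Bruhat stroll, which is a gallery starting at $e$. The subexpression that uses every letter is denoted $\one$.

Regard $f_0\otimes\cdots\otimes f_k\in B_{\uw}$ as the function $\bg\mapsto\prod_i g_i(f_i)$ on galleries starting at $e$.
This embeds $B_{\uw}$ in its localization, the module of all $Q$-valued functions on such galleries.
A morphism in the sense of Abe \cite{Abe19} is a bimodule map which, for each $w\in W$, preserves the functions supported on galleries ending at $w$.

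Let $q_{\bg}$ be the function with value $\zeta(\bg)$ at $\bg$ and $0$ elsewhere.
For $B_s$ these are the usual vectors $q_0=\delta\otimes1-1\otimes s\delta$ and $q_1=\delta\otimes1-1\otimes\delta$, where $\partial_s\delta=1$. In general they are tensor products of the vectors for the individual letters.
The \emph{localization matrix} $\Lambda(\varphi)$ is the matrix of $\varphi$ in the bases $(q_{\bg})$.

The dual $\DD\varphi$ of a morphism is its adjoint for the perfect pairings
\begin{equation}\label{eq:pairing}
(f_0\otimes\cdots\otimes f_k,\ f'_0\otimes\cdots\otimes f'_k)=\partial_{K_k}\bigl(\cdots\partial_{K_1}(f_0f_0')f_1f_1'\cdots\bigr)f_kf_k'.
\end{equation}

\subsection{Light leaves and double leaves}\label{ss:leaves}
A \emph{rex move} is a composite of braid morphisms between reduced expressions. It preserves $1\otimes\cdots\otimes1$.
Let $\be=(w_0,\dots,w_k)$ be a subexpression of $\ux=(s_1,\dots,s_k)$.
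Libedinsky's light leaf $\LL_{\ux,\be}=L_k$ is built recursively \cite{Lib,Abe19}:
\[L_0=\id,\qquad L_i=\psi_i\circ(L_{i-1}\otimes\id):B_{(s_1,\dots,s_i)}\to B_{\ur_i},\]
where $\ur_i$ is a reduced expression for $w_i$.
Put $s=s_i$, $\epsilon(f\otimes g)=fg$ and $\mu(f\otimes g\otimes h)=f\partial_s(g)\otimes h$.
Up to rex moves before and after, $\psi_i$ is given by the following table.
\[
\begin{array}{c|cccc}
\text{step}&U0&U1&D0&D1\\ \hline
\text{condition}&w_i=w_{i-1}<w_{i-1}s&w_i>w_{i-1}&w_i=w_{i-1}>w_{i-1}s&w_i<w_{i-1}\\
\psi_i&\id\otimes\epsilon&\id&\id\otimes\mu&\id\otimes\epsilon\mu
\end{array}
\]
The choices of rex moves will not matter. Define
\[\hgt(\be)=\sum_i\ell(w_i),\qquad \gamma(\be)=\prod_{i\text{ of type }U0\text{ or }D1}w_i(\alpha_{s_i}).\]

The double leaves from $B_{\ux}$ to $B_{\uy}$ are the maps $\dLL_i=\DD(\LL_{\uy,\bff^i})\circ\LL_{\ux,\be^i}$, where $\be^i$ and $\bff^i$ have a common endpoint $z_i$.
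We number them in any way for which the pairs $(\ell(z_i),\hgt(\be^i)+\hgt(\bff^i))$ weakly decrease in lexicographic order.
We put $\lambda_i(\varphi)=\Lambda(\varphi)_{\bff^i,\be^i}$.

\section{Localization}

\subsection{Kernels}
The \emph{kernel} of a morphism $\varphi$ is the rescaled matrix
\[\varphi(\bh,\bg)=(\varphi q_{\bg})(\bh)=\zeta(\bh)\Lambda(\varphi)_{\bh,\bg}.\]
Extend it to galleries with any common starting point by $\varphi(w\bh,w\bg)=w(\varphi(\bh,\bg))$.
It is zero unless $\bg$ and $\bh$ have the same two ends.

\begin{lemma}\label{lem:kernel}
Kernels obey the following rules, where $\bg\bg'$ denotes concatenation:
\begin{gather*}
(\psi\circ\varphi)(\bh,\bg)=\sum_{\bk}\frac{\psi(\bh,\bk)\,\varphi(\bk,\bg)}{\zeta(\bk)},\qquad
(\varphi\otimes\psi)(\bh\bh',\bg\bg')=\varphi(\bh,\bg)\,\psi(\bh',\bg'),\\
(\DD\varphi)(\bg,\bh)=\varphi(\bh,\bg).
\end{gather*}
\end{lemma}
\begin{proof}
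The first two rules restate the definitions.
Substituting \eqref{eq:demazure} into \eqref{eq:pairing} gives
\[(F,G)=\sum_{\bg}g_k^{-1}\bigl(F(\bg)G(\bg)/\zeta(\bg)\bigr).\]
So the $q_{\bg}$ are orthogonal, and $(F,q_{\bg})=g_k^{-1}(F(\bg))$.
For $\bg$ and $\bh$ ending at $w$, the identity $(q_{\bg},(\DD\varphi)q_{\bh})=(\varphi q_{\bg},q_{\bh})$ is therefore $w^{-1}$ applied to the third rule.
\end{proof}

\subsection{Triangularity}

\begin{lemma}\label{lem:leaf}
Let $\be=(w_0,\dots,w_k)$ and $\bg$ be subexpressions of $\ux$.
\begin{enumerate}
\item If $\LL_{\ux,\be}(q_{\bg})\ne0$, then for each $i$ either $g_i=w_i$ or $\ell(g_i)<\ell(w_i)$.
\item $\LL_{\ux,\be}(q_{\be})=\gamma(\be)\,q_{\one}$.
\end{enumerate}
In particular, taking $\ux$ reduced and $\be=\one$, every rex move sends $q_{\one}$ to $q_{\one}$.
\end{lemma}
\begin{proof}
Let $v_i=L_i(q_{(g_0,\dots,g_i)})$. Then $v_i$ is $\psi_i(v_{i-1}\otimes q_0)$ or $\psi_i(v_{i-1}\otimes q_1)$, so $v_k\neq0$ forces every $v_i\ne0$.
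The function $v_i$ is supported on subexpressions of $\ur_i$ ending at $g_i$.
As $\ur_i$ is reduced, $\one$ ends at $w_i$ and every other subexpression ends at a shorter element. This proves (1).

For the same reason, a rex move sends $q_{\one}$ to a multiple of $q_{\one}$. The multiple is $1$, because a rex move preserves the constant function $1$, and $\zeta(\one)$ is the same for its source and target.
Now take $\bg=\be$. Direct substitution gives
\[\epsilon(q_0)=\alpha_s,\qquad\mu(q_1\otimes q_0)=q_1,\qquad\epsilon\mu(q_1\otimes q_1)=\alpha_s.\]
Moving $\alpha_s$ to the left of $q_{\one}$ turns it into $w_i(\alpha_s)$.
So $v_i$ is a multiple of $q_{\one}$, and the coefficient gains the factor $w_i(\alpha_{s_i})$ exactly at the steps $U0$ and $D1$.
\end{proof}

\begin{theorem}\label{thm:triangular}
If $\lambda_i(\dLL_j)\ne0$, then $j\le i$. The diagonal entries are
\[\lambda_i(\dLL_i)=\pi_{z_i}\,\gamma(\be^i)\,\gamma(\bff^i)/\zeta(\bff^i)\in Q^\times.\]
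\end{theorem}
\begin{proof}
Put $F=\LL_{\ux,\be^j}(q_{\be^i})$ and $G=\LL_{\uy,\bff^j}(q_{\bff^i})$. By Lemma \ref{lem:kernel},
\[\zeta(\bff^i)\,\lambda_i(\dLL_j)=\sum_{\bk}F(\bk)G(\bk)/\zeta(\bk).\]
If this is nonzero and $i\neq j$, Lemma \ref{lem:leaf}(1) gives $\ell(z_i)\le\ell(z_j)$ and $\hgt(\be^i)+\hgt(\bff^i)<\hgt(\be^j)+\hgt(\bff^j)$. Hence $j<i$.
If $i=j$, Lemma \ref{lem:leaf}(2) reduces the sum to the single term $\gamma(\be^i)\gamma(\bff^i)\zeta(\one)$, and $\zeta(\one)=\pi_{z_i}$.
\end{proof}

This proves Theorem \ref{thm:intro1}. The rest of the paper concerns the $H_3$ relation.

\subsection{Stars}\label{ss:stars}

\begin{definition}
Let $W_K$ be finite, and let $\ux,\uy$ be words whose letters are subsets of $K$.
A morphism $B_{\ux}\to B_{\uy}$ is a \emph{$K$-star} if its kernel is $g_0(\pi_K)$ on every pair of galleries $\bh,\bg$ with the same ends. We draw it as a single vertex of type $K$.
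\end{definition}

Suppose $K$ is admissible. Define $\iota_{\uy}:B_K\to B_{\uy}$ by $f\otimes g\mapsto f\otimes1\otimes\cdots\otimes1\otimes g$, or by $f\otimes g\mapsto fg$ if $\uy$ is empty.
On functions this is pullback along the map that remembers the ends of a gallery. So $\iota_{\uy}$ is a $K$-star.
By Lemma \ref{lem:kernel}, so are $\DD\iota_{\ux}$ and $\iota_{\uy}\circ\DD\iota_{\ux}$. Hence $K$-stars exist for all $\ux$ and $\uy$.

Dots, trivalent vertices, cups and caps, whether thin or thick, are all of this form. So are the fans joining a thick strand to thin ones.
The $2m$-valent vertex is a star as well. Its localization matrix has entry $\pi_K/\zeta(\bh)$ at every pair of subexpressions with the same endpoint; see \cite[Lemma 2.11]{EWloc} and \cite{Abe21}.

\subsection{State sums}\label{ss:state}
A \emph{diagram} is a connected planar graph built from stars by composition and tensor product, with at least one vertex.
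Edges that reach the boundary are \emph{legs}, and we assume there is at least one. The other edges are \emph{internal}, as are the regions that do not meet the boundary.

A \emph{labeling} assigns an element of $W$ to each region, so that the labels on the two sides of an edge of type $K$ lie in one coset $gW_K$.
Each vertex or edge $\sigma$ of type $K$ is then labeled by a coset $gW_K$. Give it the \emph{weight}
\[[\sigma]=\sgn(g)\,g(\pi_K),\]
which is independent of the representative $g$ by \eqref{eq:demazure}. A region $U$ with label $g$ has weight $[U]=\sgn(g)$.
The labels around the boundary form a closed gallery $\bb$. Define
\[
\sts{D}(\bb)=\sum_{\text{labelings extending }\bb}\ \ \prod_{\text{vertices }V}[V]\prod_{\text{internal edges }E}[E]^{-1}\prod_{\text{internal regions }U}[U].
\]
This depends only on the planar graph and its types. It does not see how the boundary is divided into source and target.

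\begin{proposition}\label{prop:state}
Let $\bg$ and $\bh$ be galleries from $e$ with the same endpoint. Then $D(\bh,\bg)=\sts{D}(\bb)$, where $\bb$ runs along $\bh$ and returns along $\bg$.
\end{proposition}
\begin{proof}
Draw $D$ with piecewise linear, strictly rising edges, treating cups and caps as vertices.
For a vertex or edge $\sigma$ of type $K$, put $p_\sigma=g(\pi_K)$, where $g$ labels the region immediately to its left.
An identity strand has diagonal kernel $\zeta$. So Lemma \ref{lem:kernel} gives
\[D(\bh,\bg)=\sum_{\text{labelings}}\ \prod_{V}p_V\prod_{E\text{ internal}}p_E^{-1}.\]
Bending a bottom leg up around the right of $D$ adds a cup and an internal edge whose factors cancel, both here and in $\sts{D}$.
We may therefore assume that all legs end at the top.

It remains to compare signs. Let $n(U)$ be the number of vertices and internal edges with the region $U$ on their left.
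The unbounded region has label $e$. So it suffices to show that, for bounded $U$, the number $n(U)$ is odd exactly when $U$ is internal.

Include in $U$ its open arc on the top line, if it has one, and include in each leg its top endpoint.
Sliding horizontally to the right maps $U$ onto the union of the vertices, internal edges and legs with $U$ on their left. The fibers are open intervals.
The compactly supported Euler characteristic $\chi_c$ is $1$ on a vertex, $-1$ on an internal edge and $0$ on a leg. Hence $n(U)\equiv\chi_c(U)\pmod 2$.
As $D$ is connected, $U$ is an open disc if it is internal, and an open disc with one open arc attached otherwise. These have $\chi_c=1$ and $\chi_c=0$.
\end{proof}

\begin{corollary}\label{cor:moves}
State sums have the following properties.
\begin{enumerate}
\item $\sts{D}(w\bb)=\sgn(w)\,w(\sts{D}(\bb))$ for $w\in W$.
\item An edge of type $K$ joining a vertex of type $K$ to another vertex may be contracted into the latter.
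\item Suppose $m_{su}=2$. Attaching a crossing to adjacent legs $s,u$ only changes the argument of $\sts{D}$, by the bijection $(g,gs^a,gs^au^b)\leftrightarrow(g,gu^b,gs^au^b)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each weight transforms as in (1), and the number of weights is odd by Euler's formula.
In (2), the weights of the edge and the vertex cancel.
In (3), the label $g'$ of the newly enclosed region is determined by the boundary. The new weights multiply to $g'(\alpha_s\alpha_u)/(g'(\alpha_s)g'(\alpha_u))=1$.
\end{proof}

\section{The \texorpdfstring{$H_3$}{H3} Relation}

From now on $W=H_3$, $I=\{s,t\}$ and $J=\{t,u\}$.

\subsection{The diagrams}\label{ss:diagrams}
Indices $i$ are taken modulo $5$ and increase counterclockwise.
The diagram $Z$ has ten-valent vertices $O,A_1,\dots,A_5$ and six-valent vertices $C_1,\dots,C_5,F_1,\dots,F_5$. Its strands are as follows.
\begin{itemize}
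\item The $s$-strands form a wheel, with spokes $OA_i$ and rim $A_iA_{i+1}$.
\item The $t$-strands join $C_i$ to $O,A_i,A_{i+1}$, and join $F_i$ to $A_i,A_{i+1}$.
\item The $u$-strands are $C_{i-1}C_i$, which crosses $OA_i$, and $C_iF_i$, which crosses $A_iA_{i+1}$.
\item Each $A_i$ has legs $sts$, and each $F_i$ has legs $utu$.
\end{itemize}
The ten crossings are vertices of type $\{s,u\}$.
The diagram $X$ has a central $I$-star and five $J$-stars. Each $J$-star has legs $utu$ and is joined to the center by one $t$-edge. Between consecutive $t$-edges of this kind, the center has legs $sts$.

Let $\ux=stsutsutustsutu$ and let $\uy$ be its reverse.
Read counterclockwise from the bottom left, a morphism $B_{\ux}\to B_{\uy}$ has boundary $\ux\,\ux$.
This cyclic word consists of ten letters $t$, separated by pairs $su$ or $us$.
For $D=Z$ or $X$, define $D_+$ by matching the middle legs of the triples $utu$ with the odd-numbered letters $t$, and attaching a crossing wherever a pair is in the wrong order.
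Define $D_-$ in the same way with the even-numbered letters. It is $D_+$ rotated by $180^\circ$.

If the first $t$ of $\ux$ is attached to $F_1$, then $Z_+$ is the rex move which, apart from commutations, applies the braid moves
\[F_2,\ F_3,\ A_3,\ A_2,\ F_1,\ C_2,\ C_3,\ C_1,\ O,\ A_1,\ C_5,\ C_4,\ A_4,\ A_5,\ F_5,\ F_4\]
in this order.
The four pictures in \cite[Theorem 1.3]{San} are, from left to right, $Z_+,Z_-,X_+,X_-$.
For the last two, apply Corollary \ref{cor:moves}(2). The purple tree contracts to an $I$-star with twenty legs. Each teal dot is by definition two $J$-fans joined by a thick edge, with two legs dotted, and it contracts to a $J$-star with four legs.

\begin{remark}
The morphisms $X_\pm$ can be defined without thick strands, so they exist in every balanced realization whether or not one checks that $I$ and $J$ are admissible.
The $J$-star is a six-valent vertex with two adjacent legs dotted.
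For the $I$-star, start from a ten-valent vertex and choose five consecutive legs. Double the outer two by trivalent vertices, and glue a ten-valent vertex to the inner five of the resulting seven legs.
By \eqref{eq:demazure}, the sum of $g_0(\pi_I)/\zeta(\bg)$ over galleries of type $ststs$ or $tstst$ with given ends in one coset of $W_I$ is $1$. So the result is an $I$-star with two more legs. Do this five times.
\end{remark}

\subsection{Walks in the icosahedron}
Until \S\ref{ss:general} we use the geometric realization over $\R$, and we write $\phi=(1+\sqrt5)/2$.
Let $P$ be the $S$-star with boundary $(sts\,utu)^5$. Then $\sts{P}$ is the constant $\pi_S$.

Let $\omega,\omega'\in\fh^*$ be the fundamental weights fixed by $W_I$ and $W_J$ respectively.
The orbit $W\omega$ is the vertex set of an icosahedron. We call its elements \emph{points}, to distinguish them from the vertices of diagrams.
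The cosets of $W_I$, $W_{\{s,u\}}$ and $W_J$ are the points, edges and faces of the icosahedron. An element $g\in W$ is a triple of an incident point, edge and face, and a coset $gW_t$ is an incident point and face.
We identify the face $gW_J$ with the vector $g\omega'$. Points and faces are thus elements of $R$ of degree one.

A \emph{walk} is a sequence $v=(v_0,\dots,v_{10})$ of alternating points and faces, with $v_0=\omega$ and consecutive terms incident. It is \emph{closed} if $v_{10}=\omega$.
Consider the ring
\begin{equation}\label{eq:N}
R\otimes_{R^I}R^t\otimes_{R^J}R^t\otimes_{R^I}\cdots\otimes_{R^J}R^t\qquad\text{(ten tensor signs).}
\end{equation}
An element $f_0\otimes\cdots\otimes f_{10}$ defines the function $v\mapsto f_0\prod_{j\geq1}g_j(f_j)$ on walks, where $g_jW_t$ is the incident pair $\{v_{j-1},v_j\}$.
Let $\cN$ be the graded ring of functions obtained in this way. It contains the coordinate functions $v\mapsto v_j$.

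Let $D$ be $Z$, $X$ or $P$. Each triple of legs $sts$ or $utu$ ends at a single vertex of $D$.
Replace it by one thick leg of type $I$ or $J$, and call the result $D^\flat$. This does not change the state sum; it only forgets the boundary labels inside the triples.
A boundary region of $D^\flat$ touches only vertices and edges whose type contains $t$. So its label matters only modulo $W_t$.
It follows that $\sts{D^\flat}$ is a function of the points $a_i$ and faces $f_i$ labeling the ten legs.
Define a function $\Phi_D$ on walks by
\[
\Phi_D(v)=\begin{cases}\sts{D^\flat}(a_1,f_1,\dots,a_5,f_5)/\pi_I&\text{if }v=(a_1,f_1,\dots,a_5,f_5,a_1)\text{ is closed},\\0&\text{otherwise.}\end{cases}
\]
By Corollary \ref{cor:moves}(1), $\Phi_D$ determines $\sts{D}$.

\begin{lemma}\label{lem:member}
The functions $\Phi_Z$, $\Phi_X$ and $\Phi_P$ lie in $\cN$ and have degree $10$.
\end{lemma}
\begin{proof}
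Replace the first $I$-leg of $D^\flat$ by two $I$-legs at the same vertex, and cut the boundary between them.
This gives a morphism $R\to B_{(I,J,\dots,I,J,I)}$, where the word has eleven letters.
By Proposition \ref{prop:state}, the image of $1$ is the function on galleries $(e,g_1,\dots,g_{11})$ that equals $\sts{D^\flat}$ if $g_{11}=e$ and vanishes otherwise.

Apply the map $\cdots\otimes f_{10}\otimes f_{11}\mapsto\cdots\otimes f_{10}\,\partial_I(f_{11})$. By \eqref{eq:demazure}, it divides a function by $g_{11}(\pi_I)$ and sums over $g_{11}$. So the result is $\Phi_D$.
Finally, average each of $f_1,\dots,f_{10}$ over $W_t$. This gives an element of \eqref{eq:N}. It does not change the function, which depends only on the cosets $g_jW_t$.

The diagram $Z$ has $65$ internal edges. The degrees of $\sts{Z}$, $\sts{X}$ and $\sts{P}$ are therefore
\[6\cdot5+10\cdot3+10\cdot2-65,\qquad 5+5\cdot3-5,\qquad 15,\]
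all equal to $15$. Since $\deg\pi_I=5$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:dim}
The elements of $\cN$ of degree $10$ that are supported on closed walks form a real vector space of dimension at most two.
\end{lemma}
\begin{proof}
The \emph{level} of a point is its graph distance from $\omega$.
Order the points by decreasing level, and the faces by decreasing sum of the levels of their points, breaking ties arbitrarily. Order walks lexicographically.

At each step a walk chooses among five faces or three points. The \emph{cost} of a step is the number of options that precede the chosen one, and the cost of a walk is the sum over its steps.
For a walk $v$, define $\Delta_v\in\cN$ by
\[\Delta_v(v')=\prod_{j=1}^{10}\prod_y(v_j'-y),\]
where $y$ runs over the options at step $j$ of $v$ that precede $v_j$.
The degree of $\Delta_v$ is the cost of $v$. We have $\Delta_v(v)\ne0$, and $\Delta_v(v')=0$ if $v'$ precedes $v$.
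So the $\Delta_v$ are linearly independent over $R$, and their degrees have generating function
\[(1+q+q^2+q^3+q^4)^5(1+q+q^2)^5.\]
This is also the graded rank of the free $R$-module \eqref{eq:N}, since $R^t$ has graded rank $1+\dots+q^4$ over $R^I$ and $1+q+q^2$ over $R^J$.
Comparing dimensions in each degree shows that the $\Delta_v$ are an $R$-basis of $\cN$.

Let $\Phi=\sum_v\kappa_v\Delta_v$ be nonzero, of degree $10$, and supported on closed walks. Let $v$ be the first walk with $\kappa_v\ne0$.
Then $v$ has cost at most $10$. It is closed, because $\Phi(v)=\kappa_v\Delta_v(v)\ne0$.
We will show that there are only two such walks, both of cost exactly $10$. Their coefficients are then real numbers, not both zero, which proves the lemma.

View a walk as five \emph{moves} from a point through a face to a point. A closed walk cannot reach level $3$.
Name each face by the levels of its points. The faces through a point, in order, are as follows.
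\[
\begin{array}{c|ccccc}
\text{cost of choosing the face}&0&1&2&3&4\\ \hline
\text{point of level }0&110&110&110&110&110\\
\text{point of level }1&221&211&211&110&110\\
\text{point of level }2&322&322&221&221&211
\end{array}
\]
Choosing the first, second or third point of the face adds $0$, $1$ or $2$. This gives the least cost of each kind of move.
\[
\begin{array}{c|ccccccc}
\text{levels}&0\to0&0\to1&1\to0&1\to1&1\to2&2\to1&2\to2\\ \hline
\text{least cost}&2&0&5&2&0&4&1
\end{array}
\]
Except for $1\to1$, the least cost is attained by exactly one move from any given point.

A closed walk that stays at level $0$ costs at least $10$.
One that makes $n\ge1$ excursions to level $1$, without reaching level $2$, costs at least $5n+2(5-2n)>10$.
One that reaches level $2$ consists of the moves $0\to1\to2\to1\to0$, costing at least $9$, and one move that keeps the level. That move costs at least $1$, with equality only at level $2$.
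So exactly two closed walks cost at most $10$. Their levels are $0,0,0,0,0,0$ and $0,1,2,2,1,0$, and each costs $10$.
\end{proof}

\subsection{The real case}
Number the five faces through $\omega$ by $j\in\Z/5$, so that face $j$ is $(st)^jW_J$.
Faces $j$ and $j+1$ share the edge $(st)^jW_{\{s,u\}}$.
Let $\eta=\exp(2\pi\sqrt{-1}/5)$, so that $\eta^2+\eta^3=-\phi$. We will specialize
\begin{equation}\label{eq:special}
\alpha_s=\eta^3,\qquad\alpha_t=1,\qquad\alpha_u=T,
\end{equation}
and write $\sim$ for equality of leading terms as $T\to\infty$.
From $st(\alpha_t)=-\alpha_t-\phi\alpha_s$ and $st(\alpha_s)=\phi(\alpha_s+\alpha_t)$ we obtain
\[(st)^j\alpha_t=\eta^j,\qquad(st)^j\alpha_s=\eta^{j+3},\qquad g\alpha_u\sim T\quad(g\in W_I).\]
The positive roots of $W_I$ become $1,-\eta,-\eta^2,\eta^3,\eta^4$. Hence $\pi_I=1$.

\begin{lemma}\label{lem:pentagon}
Let $v$ be the closed walk with $a_i=\omega$ and $f_i=i$ for all $i$. Under \eqref{eq:special},
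\[\Phi_P(v)\sim\phi^5\,T^{10},\qquad\Phi_X(v)\sim T^{10},\qquad\Phi_Z(v)\sim(\phi^5+2)\,T^{10}.\]
\end{lemma}
\begin{proof}
The ten positive roots outside $W_I$ are the images under powers of $st$ of $\alpha_u$ and of $utst(\alpha_u)=\phi\alpha_s+\phi^2\alpha_t+\phi\alpha_u$. This gives the first formula.

A vertex of type $I$ labeled $\omega$ has weight $1$. A $t$-edge labeled by $\omega$ and the face $j$ has weight $\eta^j$.
Since $\pi_J=\alpha_t\alpha_u(\alpha_t+\alpha_u)$, a vertex of type $J$ labeled $j$ has weight $\sim\eta^jT^2$. This gives the second formula.

Now consider a labeling of $Z^\flat$. Let $o$ be the point labeling $O$, and let $c_i$ be the face labeling $C_i$.
Suppose $o\ne\omega$. The crossing on each spoke is then labeled by the edge $o\omega$, so each $c_i$ contains this edge.
The crossing on $A_iA_{i+1}$ is labeled by an edge through $\omega$ that lies in both $c_i$ and $f_i$.
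This is impossible when $f_i$ is the face at $\omega$ opposite to the edge $o\omega$. Hence $o=\omega$.

Every internal region is a triangle whose corners are a ten-valent vertex, a six-valent vertex and a crossing.
So a labeling amounts to a choice of faces $c_i\in\Z/5$ and, for each crossing, an edge through $\omega$ common to the two faces joined by its $u$-strand.
Group each crossing with its four edges and four regions. This accounts for all internal regions and all internal $s$- and $u$-edges.

Suppose a crossing is labeled $(st)^jW_{\{s,u\}}$. Its own weight is $\sim\eta^{j+3}T$, and its two $s$-edges each have weight $\eta^{j+3}$.
The regions along one of its $u$-edges are both labeled $g$, and those along the other are both labeled $g'$, where $g,g'\in\{(st)^j,(st)^js\}$.
So the region weights multiply to $1$, and the $u$-edges have weights $\sim\sgn(g)T$ and $\sim\sgn(g')T$.
The group thus contributes $\sim\pm\eta^{-j-3}/T$, with sign $+$ exactly when the two faces are equal.

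Next sum over the label of the crossing. The faces $j,j+1$ give $-\eta^{-j-3}/T$. The faces $j,j$ give $(\eta^{-j-3}+\eta^{-j-2})/T=-\phi\eta^{-j}/T$.
In all cases, the faces $j,k$ give
\[-\eta^{2(j+k)}\,m(j-k)/T,\qquad\text{where }m(0)=\phi,\quad m(\pm1)=1,\quad m(\pm2)=0,\]
and the argument of $m$ is read modulo $5$.

With their internal $t$-edges, $C_i$ contributes $\sim\eta^{-2c_i}T^2$ and $F_i$ contributes $\sim\eta^{-f_i}T^2$.
Multiply all the contributions and put $x_i=c_i-f_i$. The ten minus signs cancel, and the exponent of $\eta$ is $\sum_i(4c_i+f_i)\equiv-\sum_ix_i$. So the coefficient of $T^{10}$ is
\[\sum_{x\in\{-1,0,1\}^5}\eta^{-\sum_ix_i}\prod_im(x_i)\,m(x_{i+1}-x_i+1).\]
A term vanishes unless $x_{i+1}\le x_i$ for all $i\in\Z/5$, that is, unless $x$ is constant.
The constant $0$ contributes $\phi^5$. The constants $1$ and $-1$, which turn the inner pentagon of faces by one step, contribute $1$ each.
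\end{proof}

\begin{proposition}\label{prop:real}
In the geometric realization, $\sts{Z}=\pi_S+2\sts{X}$.
\end{proposition}
\begin{proof}
We first evaluate at the pair of subexpressions $(\one,\one)$.
Since $Z_+$ is a rex move, it fixes $q_{\one}$, as we saw in the proof of Lemma \ref{lem:leaf}. So $Z_+(\one,\one)=\zeta(\one)=\pi_S$.

In a labeling of $X_+$, every region touches a vertex whose label is a point, edge or face containing the point that labels the center.
So the points of any two regions are at distance at most $2$.
The gallery $\one$ contains $e$ and the longest element, whose points are antipodal and at distance $3$. Hence $X_+(\one,\one)=0$.

By Proposition \ref{prop:state} and Corollary \ref{cor:moves}, there is therefore a closed walk at which $\Phi_Z=\Phi_P\neq0$ and $\Phi_X=0$.
Lemma \ref{lem:pentagon} shows that $\Phi_X\ne0$, so $\Phi_P$ and $\Phi_X$ are linearly independent.
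By Lemmas \ref{lem:member} and \ref{lem:dim}, we have $\Phi_Z=a\Phi_P+b\Phi_X$ for some $a,b\in\R$.
The walk just found gives $a=1$. Lemma \ref{lem:pentagon} then gives $\phi^5+2=\phi^5+b$.
\end{proof}

\subsection{Arbitrary balanced realizations}\label{ss:general}

\begin{theorem}\label{thm:general}
Let $\fh$ be any balanced realization of $H_3$. The kernels of $Z_+-2X_+$ and $Z_--2X_-$ both equal $\pi_S$ on every pair of subexpressions with the same endpoint.
In particular, $Z_+-Z_-=2(X_+-X_-)$.
\end{theorem}
\begin{proof}
Write $a_{rr'}=\langle\alpha_r^\vee,\alpha_{r'}\rangle$. The conditions on $\fh$ give $a_{su}=a_{us}=0$ and $a_{tu}=a_{ut}=-1$.
Put $x=-a_{st}$ and $y=-a_{ts}$. The two equations $[4]=1$ read $x(xy-2)=y(xy-2)=1$, so $x=y$.
Then $0=[5]=x[4]-[3]=x-(x^2-1)$.

Consequently there is a $W$-equivariant ring homomorphism
\[\Z[\phi][\alpha_s,\alpha_t,\alpha_u]\to R,\qquad\phi\mapsto x,\quad\alpha_r\mapsto\alpha_r.\]
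It sends roots to roots, so it extends to the localizations. There it sends the weight of every vertex, edge and region to the corresponding weight for $\fh$.
The identity $\sts{Z}=\pi_S+2\sts{X}$ of Proposition \ref{prop:real} therefore holds for $\fh$.

For either sign, $Z_\pm$ and $X_\pm$ arise from $Z$ and $X$ by attaching the same crossings.
Corollary \ref{cor:moves}(3) gives $\sts{Z_\pm}-2\sts{X_\pm}=\pi_S$, and Proposition \ref{prop:state} turns this into the statement about kernels.
A morphism is determined by its kernel, so $Z_+-2X_+=Z_--2X_-$.
\end{proof}

\begin{thebibliography}{EMTW}

\bibitem[Abe1]{Abe19} N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. \textbf{157} (2021), 2133--2159.

\bibitem[Abe2]{Abe21} N.~Abe, \emph{A homomorphism between Bott--Samelson bimodules}, arXiv:2012.09414.

\bibitem[Eli]{EliThick} B.~Elias, \emph{Thicker Soergel calculus in type $A$}, Proc. Lond. Math. Soc. \textbf{112} (2016), 924--978.

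\bibitem[EMTW]{EMTW} B.~Elias, S.~Makisumi, U.~Thiel and G.~Williamson, \emph{Introduction to Soergel bimodules}, Springer, 2020.

\bibitem[EW1]{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016), 295--374.

\bibitem[EW2]{EWloc} B.~Elias and G.~Williamson, \emph{Localized calculus for the Hecke category}, arXiv:2011.05432.

\bibitem[H\"ar]{Har} M.~H\"arterich, \emph{The $T$-equivariant cohomology of Bott--Samelson varieties}, arXiv:math/0412337.

\bibitem[Lib]{Lib} N.~Libedinsky, \emph{Sur la cat\'egorie des bimodules de Soergel}, J. Algebra \textbf{320} (2008), 2675--2694.

\bibitem[Nec]{Nec} L.~Nechitailo, \emph{Explicit $H_3$ relation in the diagrammatic Hecke category}, arXiv:2609.34053.

\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of $\mathfrak{sl}_N$-foams}, arXiv:1702.04140.

\bibitem[San]{San} C.~Sandvik, \emph{Calculating double-leaf coefficients in the Hecke category}, arXiv:2610.05299.

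\bibitem[Soe]{So07} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.

\bibitem[Wil]{Wil} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011), no.~20, 4555--4632.

\end{thebibliography}

\end{document}
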